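\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Nakayama bimodules and Calabi-Yau algebras with zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected graded Calabi-Yau algebra, and hence an Artin-Schelter regular algebra of unrestricted growth, need not be a domain. More generally, we prove that the proper retracts of regular algebras of dimension three are exactly the finitely presented connected graded algebras of global dimension at most two. As applications, (i) a Koszul Calabi-Yau algebra of dimension three can contain any prescribed finite dimensional local algebra with residue field the base field; (ii) the coherence conjectures for regular algebras and for higher preprojective algebras fail in dimension three; and (iii) no algorithm decides whether a cubic potential is Calabi-Yau. Our examples have exponential growth.
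\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Artin-Schelter regular algebras \cite{AS} are the standard noncommutative analogues of polynomial rings, and they have long been expected to share the basic ring-theoretic properties of polynomial rings; see the survey \cite{Ro}. Their original definition includes finite Gelfand-Kirillov dimension. That condition is often dropped in work on Calabi-Yau algebras, because most Calabi-Yau algebras defined by potentials grow exponentially. Reyes, Rogalski and Zhang showed that, without it, the regular algebras are exactly the connected graded skew Calabi-Yau algebras \cite[Lemma 1.2]{RRZ}. We adopt their convention.

Throughout, $k$ is a field and $\otimes$ means $\otimes_k$. A graded algebra $A$ is \emph{connected} if $A=k\oplus A_1\oplus A_2\oplus\cdots$. We write $\fm=A_{\geq1}$, $k=A/\fm$ and $A^e=A\otimes A^{op}$. The Hilbert series of a graded space $M$ is $H_M(t)$. Modules are left modules unless we say otherwise.

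\begin{definition}\label{def0.1}
Let $A$ be a connected graded algebra.
\begin{enumerate}
\item[(a)] $A$ is \emph{AS regular} of dimension $d$ if $\gldim A=d$ and, on both sides, $\Ext^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$.
\item[(b)] $A$ is \emph{skew Calabi-Yau} of dimension $d$ if it has a finite resolution by finitely generated projective $A^e$-modules, and $\Ext^i_{A^e}(A,A^e)$ is zero for $i\neq d$ and is a shift of ${}^1A^{\mu}$ for $i=d$. Here ${}^1A^\mu$ is $A$ with its right action twisted by an automorphism $\mu$, the \emph{Nakayama automorphism}. If $\mu$ is the identity, $A$ is \emph{Calabi-Yau} (CY).
\item[(c)] A graded subalgebra $C\subseteq A$ is a \emph{retract} of $A$ if there is a graded algebra map $A\to C$ that is the identity on $C$.
\end{enumerate}
\end{definition}

We address two questions.

\begin{question}\label{que0.2}
Let $A$ be AS regular.
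\begin{enumerate}
\item[(a)] Is $A$ a domain?
\item[(b)] If $A$ has dimension three, is $A$ graded coherent?
\end{enumerate}
\end{question}

The earlier results on part (a) that we know of are all positive. The answer is yes in dimension two \cite{Zh}, for noetherian algebras whose global and GK dimensions agree and are at most four \cite{ATV}, for Auslander regular algebras \cite{Le}, and for noetherian PI algebras \cite{SZ}. A proof for all noetherian AS regular algebras is announced in the recent preprint \cite{Liu}.

Part (b) is the remaining case of a conjecture, attributed to Bondal, that all regular algebras are coherent. Piontkovski proved it in dimension two \cite{Pi}. The parallel question for higher preprojective algebras comes from \cite{Mi,HIO}. G\'elinas gave counterexamples to both in higher dimensions \cite{Ge}, but as far as we know dimension three has stayed open. There the analogy with groups suggests a positive answer, since finitely generated $3$-manifold groups are coherent \cite{Sc}.

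Both parts have negative answers. For part (a) there is a small example.

\begin{theorem}\label{thm0.3}
The algebra with generators $a,b,c,x,y,z$ of degree one and relations
\[
\begin{aligned}
ab&=0, & bc+yx+zy&=0, & xy+ca&=0,\\
ay+yb+z^2&=0, & az+xa+bx&=0, & xz+zx+ya&=0
\end{aligned}
\]
is a Koszul CY algebra of dimension three. In it $ba\neq0$ and $(ba)^2=0$. More generally, for every $n\geq6$ there is a Koszul CY algebra of dimension three with $n$ generators that is not a domain.
\end{theorem}

Adjoining central variables gives such algebras in every dimension $d\geq3$. Our main result shows that the phenomenon is general.

\begin{theorem}\label{thm0.4}
For a connected graded algebra $C$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C$ is finitely presented and $\gldim C\leq2$.
\item[(b)] $C$ is a proper retract of an AS regular algebra of dimension three.
\item[(c)] $C$ is a proper retract of a connected graded CY algebra $A$ of dimension three, and $A$ is free as a left and as a right $C$-module.
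\end{enumerate}
If $C$ satisfies these conditions and is quadratic, then $A$ can be chosen Koszul.
\end{theorem}

One step of the proof resembles an idea of \cite{RRZ}: a skew CY algebra $D$ can be made CY by adjoining a variable that implements its Nakayama automorphism. Precisely, they prove that $D[X;\mu]$ is CY under suitable hypotheses \cite[Corollary 0.6(a)]{RRZ}. This ring is the tensor algebra over $D$ of the bimodule $\Ext^d_{D^e}(D,D^e)$, which we call the \emph{Nakayama bimodule}. We use the tensor algebra when that bimodule is free of infinite rank, so that there is no Nakayama automorphism at all. It still produces a CY algebra, and it no longer requires $D$ to be regular. The other step is to enlarge an arbitrary $C$ to an algebra $D$ whose Nakayama bimodule is free.

A derived version of the tensor algebra is Keller's Calabi-Yau completion \cite{Ke}, and Theorem \ref{thm2.3} below can also be deduced from his work. In general that completion is only a DG algebra; the enlargement is what forces it to be an ordinary algebra. The overall plan was suggested by Davis's reflection group trick \cite{Da}, which makes groups of finite type into retracts of Poincar\'e duality groups.

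Theorem \ref{thm0.4} has the following consequences.

\begin{corollary}\label{cor0.5}
Every finite dimensional local algebra with residue field $k$ is a subalgebra of a Koszul CY algebra of dimension three.
\end{corollary}

\begin{corollary}\label{cor0.6}
\begin{enumerate}
\item[(a)] There is a Koszul CY algebra of dimension three that is neither left nor right graded coherent.
\item[(b)] There is a $2$-representation infinite algebra whose $3$-preprojective algebra is not graded coherent.
\item[(c)] There is a Koszul CY algebra of dimension three with a finitely presented graded module whose Hilbert series is not rational.
\end{enumerate}
\end{corollary}

The problem of recognizing the potentials that define CY algebras goes back to Bocklandt \cite{Bo} and Ginzburg \cite{Gi}. It has no algorithmic solution.

\begin{corollary}\label{cor0.7}
Let $\operatorname{char}k=0$. There is no algorithm that decides, given a homogeneous cubic potential with integer coefficients, whether its Jacobian algebra is CY of dimension three.
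\end{corollary}

We stress that we do not decide Question \ref{que0.2}(a) for algebras of finite GK dimension, which is the original form of the domain conjecture. Our results show that the homological conditions alone do not imply it, even together with the Koszul and CY properties. Remark \ref{rem2.4} explains why our construction cannot reach polynomial growth.

Section \ref{sec1} recalls facts about presentations and potentials and proves Theorem \ref{thm0.3}. Section \ref{sec2} treats the Nakayama bimodule. Theorem \ref{thm0.4} is proved in Section \ref{sec3}, and the corollaries in Section \ref{sec4}.

\section{Potentials and a first example}\label{sec1}

A \emph{presentation} $C=k\langle V\rangle/(r_1,\dots,r_m)$ consists of a finite set $V$ of generators of positive degree and nonzero homogeneous relations $r_j$ that are combinations of words of length at least two. Put
\[
p_C(t)=1-\sum_{v\in V}t^{\deg v}+\sum_jt^{\deg r_j},
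\]
and write $r_j=\sum_v r_{jv}v$. Then there is an exact sequence
\begin{equation}\tag{E1.0.1}\label{E1.0.1}
0\to K\to\bigoplus_jC\rho_j\to\bigoplus_vCe_v\to C\to k\to0,
\qquad \rho_j\mapsto\sum_vr_{jv}e_v,\quad e_v\mapsto v,
\end{equation}
and $H_K=H_Cp_C-1$. Following Anick \cite{An1}, we call the presentation \emph{strongly free} if $H_Cp_C=1$, that is, if $K=0$. This happens exactly when the presentation is minimal and $\gldim C\leq2$.

We order words by degree and then lexicographically, and we use the diamond lemma \cite{Be} freely. A word is \emph{normal} if it contains no leading word of the Gr\"obner basis under consideration. The following facts are standard; see \cite{An1} for (a) and (b), and \cite[Chapters 2 and 4]{PP} for (c).

\begin{lemma}\label{lem1.1}
\begin{enumerate}
\item[(a)] If the leading words of the relations have no overlaps or inclusions, then the relations form a Gr\"obner basis and the presentation is strongly free.
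\item[(b)] The free product satisfies $H_{B*C}^{-1}=H_B^{-1}+H_C^{-1}-1$.
\item[(c)] If $C$ is generated in degree one and has a quadratic Gr\"obner basis, then $H_C^{-1}=\sum_j(-1)^jn_jt^j$. Here $n_j$ counts the words of length $j$ in which every subword of length two is a leading word.
\end{enumerate}
\end{lemma}

Let $Z$ be a finite set of generators of positive degree. For $z\in Z$ and a word $f$, set
\[
\Delta_z(f)=\sum_{f=pzq}p\otimes q,\qquad \partial_zf=\sum_{f=pzq}qp,
\]
and extend linearly. We abbreviate $\Delta_z(f)$ to $\Delta_z(f)'\otimes\Delta_z(f)''$. A \emph{potential} is a homogeneous element $W\in k\langle Z\rangle$, and its \emph{Jacobian algebra} is $J(W)=k\langle Z\rangle/(\partial_zW:z\in Z)$. Two identities can be checked one word at a time:
\begin{gather}
\sum_{z}\bigl(z\,\partial_zW-\partial_zW\,z\bigr)=0,\tag{E1.1.1}\label{E1.1.1}\\
\Delta_w(\partial_zW)'\otimes\Delta_w(\partial_zW)''=\Delta_z(\partial_wW)''\otimes\Delta_z(\partial_wW)'.\tag{E1.1.2}\label{E1.1.2}
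\end{gather}

The next criterion is a variant of results in \cite{Bo,Gi}. We include a proof that works over any field.

\begin{lemma}\label{lem1.2}
Let $W$ be a potential of degree $\ell$ whose words have length at least three. Put $A=J(W)$ and $h(t)=\sum_{z\in Z}t^{\deg z}$. Suppose that $\Hom_A(k,A)=0$ and
\[
H_A^{-1}=1-h(t)+t^\ell h(t^{-1})-t^\ell .
\]
Then $A$ is CY of dimension three. If all generators have degree one and $\ell=3$, then $A$ is Koszul.
\end{lemma}

\begin{proof}
Consider the complex of free bimodules
\[
P:\quad 0\to A\omega A\xrightarrow{d_3}\bigoplus_zA\rho_zA\xrightarrow{d_2}\bigoplus_zAe_zA\xrightarrow{d_1}A\one A.
\]
The generators $\omega,\rho_z,e_z,\one$ have degrees $\ell$, $\ell-\deg z$, $\deg z$, $0$, and
\begin{gather*}
d_1(e_z)=z\one-\one z,\qquad d_3(\omega)=\sum_z(z\rho_z-\rho_zz),\\
d_2(\rho_z)=\sum_w\Delta_w(\partial_zW)'\,e_w\,\Delta_w(\partial_zW)''.
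\end{gather*}
To see that $d_2d_3=0$, apply the derivation $w\mapsto e_w$ to \eqref{E1.1.1}. As for any presentation, $\operatorname{coker}d_1=A$ and $\ker d_1=\operatorname{im}d_2$.

Suppose that $0\ne\theta\in\ker d_3\subseteq A\otimes A$. Let $\theta_q\in A\otimes A_q$ be the nonzero component of $\theta$ with $q$ largest. The coefficient of $\rho_z$ in $d_3(\theta)$ has component $-(1\otimes z)\theta_q$ in $A\otimes A_{q+\deg z}$. Thus $(1\otimes z)\theta_q=0$ for all $z$, which contradicts $\Hom_A(k,A)=0$. So $d_3$ is injective.

The alternating sum of the Hilbert series of the terms of $P$ is $H_A^2\cdot H_A^{-1}=H_A$. Hence the one remaining homology group $\ker d_2/\operatorname{im}d_3$ has Hilbert series zero, and $P$ resolves $A$.

Under $\Hom_{A^e}(-,A^e)$, a map $f\mapsto\sum p\,e\,q$ of free bimodules becomes $e^*\mapsto\sum q\,f^*p$. By \eqref{E1.1.2}, the substitution
\[
\one^*\mapsto\omega,\qquad e_z^*\mapsto\rho_z,\qquad\rho_z^*\mapsto e_z,\qquad\omega^*\mapsto\one
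\]
turns $d_1^*,d_2^*,d_3^*$ into $-d_3,d_2,-d_1$. So $P$ is self-dual and $A$ is CY of dimension three. In the cubic case, $P\otimes_Ak$ is a linear resolution of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Take generators $a>x>b>y>z>c>w_1>\dots>w_{n-6}$ of degree one, and let
\[
W=abc+ayx+bxy+azy+xz^2+\sum_iaw_i^2 .
\]
The relations of $A=J(W)$, each with its leading word written first, are
\[
\begin{aligned}
\partial_cW&=ab, &\partial_aW&=bc+yx+zy+\textstyle\sum_iw_i^2, &\partial_bW&=xy+ca,\\
\partial_xW&=ay+yb+z^2, &\partial_yW&=az+xa+bx, &\partial_zW&=xz+zx+ya,
\end{aligned}
\]
and $\partial_{w_i}W=aw_i+w_ia$. For $n=6$ these are the relations in the statement.

The only overlap of leading words is $abc$. By \eqref{E1.1.1}, the element $a\,\partial_aW-\partial_cW\,c$ is a linear combination of the other products $v\,\partial_vW$ and $\partial_vW\,v$. The leading word of each of these products either begins with a letter smaller than $a$ or is one of $ayx$, $azy$, $aw_i^2$. All such words are smaller than $abc$. So the overlap is resolvable relative to the order \cite[Theorem 1.2]{Be}, and the relations form a Gr\"obner basis.

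Lemma \ref{lem1.1}(c) now gives $H_A^{-1}=1-nt+nt^2-t^3$. No leading word begins with $c$, so left multiplication by $c$ is injective and $\Hom_A(k,A)=0$. By Lemma \ref{lem1.2}, $A$ is Koszul and CY of dimension three. Finally, $ba$ is a normal word and $(ba)^2=b(ab)a=0$.
\end{proof}

\section{The Nakayama bimodule}\label{sec2}

The following terminology is borrowed from the duality groups of Bieri and Eckmann \cite{BE}.

\begin{definition}\label{def2.1}
An algebra $D=k\langle V\rangle/(r_1,\dots,r_m)$ is a \emph{duality algebra} (of dimension two) if its presentation is strongly free and
\[
\Ext^i_D(k,D)=\Ext^i_{D^{op}}(k,D)=0\qquad\text{for } i=0,1.
\]
\end{definition}

Let $D$ be a duality algebra, and fix an integer $\ell$ larger than the degrees of all its generators and relations. The complex
\[
0\to\bigoplus_jD\rho_jD\to\bigoplus_vDe_vD\to D\one D\to D\to0
\]
has maps $\rho_j\mapsto\sum_v\Delta_v(r_j)'e_v\Delta_v(r_j)''$ and $e_v\mapsto v\one-\one v$. It consists of graded free right modules, and applying $-\otimes_Dk$ gives \eqref{E1.0.1} with $K=0$. So it is exact. Dualize it, shift degrees by $\ell$, and write $\xi_j=\rho_j^*$. We obtain
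\begin{equation}\tag{E2.1.1}\label{E2.1.1}
Q:\quad D\one^*D\to\bigoplus_vDe_v^*D\to\bigoplus_jD\xi_jD,
\end{equation}
where $\deg\xi_j=\ell-\deg r_j>0$ and
\[
\one^*\mapsto\sum_v(e_v^*v-ve_v^*),\qquad e_v^*\mapsto\sum_j\Delta_v(r_j)''\,\xi_j\,\Delta_v(r_j)'.
\]
The cokernel of the second map is the \emph{Nakayama bimodule}
\[
\Theta=\Ext^2_{D^e}(D,D^e)(-\ell).
\]
If $D$ is skew CY, then $\Theta$ is a shift of ${}^1D^\mu$, and the tensor algebra $T_D(\Theta)$ is the ring $D[X;\mu]$ of \cite{RRZ}.

\begin{lemma}\label{lem2.2}
The bimodule $\Theta$ is graded free on each side. The space $N=k\otimes_D\Theta$ is a shift of $\Ext^2_D(k,D)$, and
\begin{equation}\tag{E2.2.1}\label{E2.2.1}
H_N(t)=t^\ell\,p_D(t^{-1})/p_D(t).
\end{equation}
\end{lemma}

\begin{proof}
In $k\otimes_DQ$ the maps are $\one^*\mapsto\sum_ve_v^*v$ and $e_v^*\mapsto\sum_j\xi_jr_{jv}$. This is the complex obtained by applying $\Hom_D(-,D)$ to the resolution \eqref{E1.0.1}. By hypothesis, its only cohomology is $N$, at the right end.

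By the graded Nakayama lemma, a map $f$ of bounded below graded free modules for which $k\otimes_Df$ is injective is split injective, with free cokernel. Apply this to the first map of $Q$, and then to the induced map from its cokernel to $\bigoplus_jD\xi_jD$. It follows that $Q$ resolves $\Theta$ and that $\Theta\cong D\otimes N$ as a left module. Therefore
\[
H_DH_N=H_\Theta=t^\ell p_D(t^{-1})H_D^2,
\]
which is \eqref{E2.2.1}. Freeness on the right follows by symmetry.
\end{proof}

\begin{theorem}\label{thm2.3}
Let $D$ be a duality algebra. Then $A=T_D(\Theta)$ is the Jacobian algebra of $W=\sum_j\xi_jr_j$ in the generators $V\cup\{\xi_1,\dots,\xi_m\}$. It is CY of dimension three, it is free over $D$ on each side, and $D$ is a proper retract of it. If $D$ is quadratic and $\ell=3$, then $A$ is Koszul.
\end{theorem}

\begin{proof}
We have $\partial_{\xi_j}W=r_j$ and $\partial_vW=\sum_j\Delta_v(r_j)''\xi_j\Delta_v(r_j)'$. The first relations define the tensor algebra over $D$ of $\bigoplus_jD\xi_jD$. By \eqref{E2.1.1}, the second relations are those that define $\Theta$. Hence $J(W)=T_D(\Theta)$. The retraction sends each $\xi_j$ to zero.

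By Lemma \ref{lem2.2}, the $i$th tensor power of $\Theta$ over $D$ is isomorphic to $D\otimes N^{\otimes i}$ as a left module, and it is also free on the right. So $A$ is free over $D$ on each side, and
\[
H_A^{-1}=H_D^{-1}(1-H_N)=p_D(t)-t^\ell p_D(t^{-1}).
\]
The right side equals $1-h(t)+t^\ell h(t^{-1})-t^\ell$ for
\[
h(t)=\sum_vt^{\deg v}+\sum_jt^{\ell-\deg r_j}.
\]
Since $A$ is a free left $D$-module and $\Hom_D(k,D)=0$, we also have $\Hom_A(k,A)=0$. Now apply Lemma \ref{lem1.2}.
\end{proof}

\begin{remark}\label{rem2.4}
Suppose that a duality algebra $D$ has finite GK dimension. Then $p_D$ has no zero in the open unit disc. It has integer coefficients and constant term $1$, so all its zeros lie on the unit circle, and $p_D(t^{-1})=\pm t^{-\deg p_D}p_D(t)$. By \eqref{E2.2.1}, $N$ is one-dimensional. The same holds on the other side, so $D$ is AS regular. Thus Theorem \ref{thm2.3} gives nothing new in polynomial growth.
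\end{remark}

\section{Proof of Theorem \ref{thm0.4}}\label{sec3}

An algebra of global dimension two is usually not a duality algebra. For instance, $\Ext^1(k,C)\neq0$ for $C=k\langle a,b\rangle/(ab)$. We correct this by adjoining commuting elements without raising the global dimension. The model is the fact that a right-angled Artin group on a connected graph with at least one edge has one end. Since the generators of $C$ may be zero divisors, we perturb them first.

Let $C=k\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_m)$ be any presentation, and put $d_i=\deg x_i$. Take new generators $s,u,c_0,\dots,c_n$ of degree one. Set
\[
d_0=1,\qquad y_0=s,\qquad y_i=s^{d_i}+x_i\quad(1\leq i\leq n),
\]
and define
\begin{equation}\tag{E3.0.1}\label{E3.0.1}
D(C)=\frac{k\langle x_1,\dots,x_n,s,u,c_0,\dots,c_n\rangle}{\bigl(r_1,\dots,r_m;\ c_iy_i-y_ic_i,\ c_iu-uc_i\ \ (0\leq i\leq n)\bigr)}.
\end{equation}
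Sending the new generators to zero shows that $C$ is a retract of $D(C)$. If $C$ is quadratic, so is $D(C)$.

\begin{proposition}\label{pro3.1}
Let $D=D(C)$.
\begin{enumerate}
\item[(a)] $D$ is free as a left and as a right $C$-module.
\item[(b)] If the presentation of $C$ is strongly free, so is \eqref{E3.0.1}.
\item[(c)] $\Ext^i_D(k,D)=\Ext^i_{D^{op}}(k,D)=0$ for $i=0,1$.
\end{enumerate}
In particular, $D$ is a duality algebra whenever the presentation of $C$ is strongly free.
\end{proposition}

\begin{proof}
Order the letters by $c_0>\dots>c_n>u>s>x_n>\dots>x_1$. Let $\mathcal G$ be the reduced Gr\"obner basis of $C$, which may be infinite. The new relations have leading words $c_is^{d_i}$ and $c_iu$. These have no overlaps or inclusions with one another, because no leading word begins with $s$ or $u$. They have none with the leading words of $\mathcal G$, which involve only the letters $x_i$. So $\mathcal G$ together with the new relations is a Gr\"obner basis of $D$.

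(a) No leading word mixes the letters $x_i$ with the other letters. Hence the normal words that do not begin with an $x_i$ form a basis of ${}_CD$. Likewise those that do not end with an $x_i$ form a basis of $D_C$.

(b) Let $E$ be generated by $s,u,c_0,\dots,c_n$ with the monomial relations $c_is^{d_i}$ and $c_iu$. Then $D$ and $C*E$ have the same normal words. By Lemma \ref{lem1.1}(a,b),
\[
H_D^{-1}=H_C^{-1}+H_E^{-1}-1=p_C+p_E-1=p_D.
\]

(c) Fix $i$, and write $y=y_i$, $c=c_i$, $d=d_i$. Let $\mathcal N$ be the set of normal words that begin with none of $s^d$, $u$, $c$; it includes the empty word. Every normal word factors uniquely as
\begin{equation}\tag{E3.1.1}\label{E3.1.1}
w(s^d,u)\,c^e\,\nu,\qquad w\text{ a word in two letters},\quad e\geq0,\quad\nu\in\mathcal N.
\end{equation}
Indeed, first remove prefixes $s^d$ and $u$ as long as possible, and then remove the initial power of $c$. What remains lies in $\mathcal N$, because $cs^d$ and $cu$ are not normal. Conversely, every word of the form \eqref{E3.1.1} is normal.

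The word \eqref{E3.1.1} is the leading word of $w(y,u)\,c^e\,\nu$, so these elements form a basis of $D$. Since $c$ commutes with $y$ and $u$, this says that $D$ is a free left module over $k\langle y,u\rangle\otimes k[c]$. In particular, left multiplication by $c$ and by $u$ is injective on $D$, and left multiplication by $u$ is injective on $D/cD$. It follows at once that $\Hom_D(k,D)=0$.

To prove that $\Ext^1_D(k,D)=0$, we show that every left module map $\phi:\fm\to D$ is right multiplication by an element of $D$. We have
\[
u\phi(c_i)=\phi(uc_i)=\phi(c_iu)=c_i\phi(u)\in c_iD,
\]
so $\phi(c_i)=c_if_i$ for some $f_i\in D$. Then
\[
c_i\phi(u)=u\phi(c_i)=c_iuf_i,\qquad c_i\phi(y_i)=y_i\phi(c_i)=c_iy_if_i.
\]
Cancelling $c_i$ gives $\phi(u)=uf_i$ and $\phi(y_i)=y_if_i$. Cancelling $u$ shows that $f_i=f$ does not depend on $i$. The elements $u,c_i,y_i$ $(0\leq i\leq n)$ generate $D$ as an algebra, so they generate $\fm$ as a left ideal. Hence $\phi$ is right multiplication by $f$.

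The right-hand statements follow because $D(C)^{op}=D(C^{op})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
(a) $\Rightarrow$ (c). A minimal presentation of $C$ is strongly free. By Proposition \ref{pro3.1}, $D=D(C)$ is a duality algebra that is free over its retract $C$ on each side. Theorem \ref{thm2.3} shows that $A=T_D(\Theta)$ has the required properties. If $C$ is quadratic, take $\ell=3$; then $A$ is Koszul.

(c) $\Rightarrow$ (b). Connected graded CY algebras are AS regular \cite[Lemma 1.2]{RRZ}.

(b) $\Rightarrow$ (a). Let $C$ be a proper retract of an AS regular algebra $A$ of dimension three. Restriction is then a surjective algebra map
\[
\pi:\Ext^*_A(k,k)\to\Ext^*_C(k,k).
\]
The source is a finite dimensional Frobenius algebra \cite[Corollary D]{LPWZ}. So every nonzero graded ideal in it contains the one-dimensional space $\Ext^3_A(k,k)$. If $\pi$ were injective, then $C$ and $A$ would have the same space $\fm/\fm^2$ of generators, forcing $C=A$. Hence $\ker\pi\neq0$, and so $\Ext^3_C(k,k)=0$. Thus $\gldim C\leq2$. Finally, $C$ is finitely presented because $\Ext^1_C(k,k)$ and $\Ext^2_C(k,k)$ are finite dimensional.
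\end{proof}

\section{Applications}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
By its regular representation, a local algebra of dimension $q$ with residue field $k$ embeds in $k\oplus\mathfrak n$, where $\mathfrak n$ is the algebra of strictly upper triangular $q\times q$ matrices. Let $C$ have generators $a_1,\dots,a_q,b_1,\dots,b_q$ of degree one and relations
\[
a_ib_j=\delta_{ij}\,a_1b_1\qquad\text{for }(i,j)\neq(1,1).
\]
Choose the order so that $a_1$ is smaller than the other $a_i$. The leading words $a_ib_j$ do not overlap, so $\gldim C\leq2$ by Lemma \ref{lem1.1}(a).

For $i<j$ put $E_{ij}=b_i(a_1b_1)^{j-i-1}a_j$. These are distinct normal words, and $E_{ij}E_{lm}=\delta_{jl}E_{im}$. So $k\oplus\mathfrak n$ embeds in $C$, and Theorem \ref{thm0.4} applies.
\end{proof}

Recall that $A$ is \emph{left graded coherent} if every finitely generated graded left ideal is finitely presented. Non-coherent algebras like the algebra $B$ in the next proof are well known; compare \cite{Pi}.

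\begin{proof}[Proof of Corollary \ref{cor0.6}]
(a) Let $B=k\langle x,y,z\rangle/(xz-zx,\ yz)$, with $x>y>z$. The leading words $xz$ and $yz$ do not overlap. So the presentation is strongly free, and $B$ has a basis of words $z^iw$ with $w$ a word in $x$ and $y$. Right multiplication by $z$ kills $z^iw$ if $y$ occurs in $w$, and it sends $z^ix^j$ to $z^{i+1}x^j$. Hence the left annihilator of $z$ in $B$ is $\bigoplus_{j\geq0}Byx^j$.

Put $C=B*B^{op}$. This algebra is quadratic, it has global dimension two by Lemma \ref{lem1.1}(b), and it is free over each factor on both sides. Let $A\supseteq C$ be the Koszul CY algebra given by Theorem \ref{thm0.4}. Then $A$ is a free right $B$-module, so the left annihilator of $z$ in $A$ is
\[
\bigoplus_{j\geq0}A\otimes_BByx^j.
\]
This is an infinite direct sum of nonzero modules, so $Az$ is not finitely presented. The factor $B^{op}$ gives the same conclusion on the right.

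(b) Minamoto and Mori \cite[Section 4]{MM} prove the following. If $A$ is AS regular of dimension $d\geq 1$, then its Beilinson algebra $\nabla A$ is quasi-Fano of global dimension $d-1$, and the preprojective algebra of $\nabla A$ has the same category of graded modules as $A$, up to equivalence. In the language of \cite{HIO}, $\nabla A$ is $(d-1)$-representation infinite. Graded coherence depends only on the category of graded modules, so we may take $A$ as in part (a).

(c) Shearer \cite{Sh} constructed a finitely presented graded algebra $S=F/I$, with $F$ free on generators of degree one, whose Hilbert series is not rational. The algebra $C=F\otimes F^{op}$ is quadratic of global dimension two. The $C$-module $F$ is finitely presented and its submodule $I$ is finitely generated, so $S$ is a finitely presented $C$-module. Take $A\supseteq C$ as in Theorem \ref{thm0.4}. Then $A\otimes_CS$ is a finitely presented $A$-module. Its Hilbert series is $H_AH_S/H_C$, and $H_A$ and $H_C$ are rational.
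\end{proof}

The next lemma is due to Anick \cite{An2}, who used Diophantine equations. We give a short proof using Post's correspondence problem \cite{Po} and a matrix encoding of the kind introduced by Paterson \cite{Pa}.

\begin{lemma}\label{lem4.1}
Let $\operatorname{char}k=0$. No algorithm decides whether a given list of linearly independent quadratic relations with integer coefficients is strongly free.
\end{lemma}

\begin{proof}
Let $(\alpha_i,\beta_i)$, $1\leq i\leq m$, be pairs of words in the digits $1$ and $2$. It is undecidable whether $\alpha_{i_1}\cdots\alpha_{i_q}=\beta_{i_1}\cdots\beta_{i_q}$ for some nonempty sequence of indices \cite{Po}. Such a word $\gamma$ is determined by its value $[\gamma]$ in base three. There are integer matrices $M_i$ with
\[
\bigl(1,\,[\alpha],\,[\alpha]-[\beta]\bigr)M_i=\bigl(1,\,[\alpha\alpha_i],\,[\alpha\alpha_i]-[\beta\beta_i]\bigr)
\]
for all words $\alpha,\beta$. For a possibly empty sequence $w=(i_1,\dots,i_q)$, write $M_w=M_{i_1}\cdots M_{i_q}$. Given a nonzero row vector $v\in\mathbb Z^3$, let $\lambda_w$ be the third coordinate of $vM_w$. It is undecidable whether $\lambda_w\neq0$ for all $w$, since testing the $m$ vectors $v=(1,0,0)M_i$ would solve Post's problem.

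Let $B$ have generators $e_1,e_2,e_3,x_1,\dots,x_m,y_1,\dots,y_m,f$ of degree one, with the $e_a$ largest, and relations
\[
e_ax_i=y_i\sum_b(M_i)_{ab}\,e_b,\qquad e_1f=e_2f=0.
\]
The leading words $e_ax_i$, $e_1f$, $e_2f$ do not overlap, so this presentation is strongly free. Put $e=\sum_av_ae_a$, and write $x_w=x_{i_1}\cdots x_{i_q}$ and $y_w=y_{i_1}\cdots y_{i_q}$.

Each normal word is uniquely $x_w\nu$, where $\nu$ is normal and does not begin with an $x_i$. We have
\[
e\,x_w\nu=\sum_a(vM_w)_a\;y_we_a\nu .
\]
Each word $y_we_a\nu$ is zero in $B$ or normal, the word $y_we_3\nu$ is always normal, and $y_we_a\nu$ determines $(w,\nu)$. So left multiplication by $e$ is injective if all $\lambda_w$ are nonzero. If some $\lambda_w=0$, then $e\,x_wf=0$.

Now let $C=B\langle g\rangle/(ge)$ with $\deg g=1$. This is the tensor algebra over $B$ of the bimodule $B\otimes(B/eB)$, shifted up by one degree. Therefore
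\[
H_C^{-1}=p_B\,(1-tH_{B/eB})=p_B-t+t\,p_BH_{eB}.
\]
On the other hand, $p_C=p_B-t+t^2$. So the presentation of $C$ is strongly free if and only if $H_{eB}=tH_B$. By the previous paragraph, this holds if and only if all $\lambda_w$ are nonzero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.7}]
Let $C$ be given by linearly independent quadratic relations with integer coefficients. Form the cubic potential $W=\sum_j\xi_jr_j$, where $r_j$ now runs over all the relations in \eqref{E3.0.1}.

If the presentation of $C$ is strongly free, then $J(W)$ is CY of dimension three, by Proposition \ref{pro3.1} and Theorem \ref{thm2.3}. Conversely, suppose that $J(W)$ is CY of dimension three. Sending $s$, $u$ and all the $c_i$ and $\xi_j$ to zero exhibits $C$ as a proper retract of $J(W)$. So $\gldim C\leq2$ by Theorem \ref{thm0.4}. The presentation of $C$ is minimal, and hence strongly free. The result now follows from Lemma \ref{lem4.1}.
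\end{proof}

We end with two questions. Koszul AS regular algebras of dimension three with three generators are domains \cite{ATV}, while Theorem \ref{thm0.3} covers six or more generators.

\begin{question}
Is every Koszul AS regular algebra of dimension three with four or five generators a domain?
\end{question}

\begin{question}
Let $d\geq3$, and let $C$ be a connected graded algebra over which $k$ has a resolution of length $d$ by finitely generated free modules. Is $C$ a retract of a connected graded CY algebra of dimension $d+1$?
\end{question}

\begin{thebibliography}{LPWZ}

\bibitem[An1]{An1} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[An2]{An2} D. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

\bibitem[AS]{AS} M. Artin and W. Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

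\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[Be]{Be} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[BE]{BE} R. Bieri and B. Eckmann, \emph{Groups with homological duality generalizing Poincar\'e duality}, Invent. Math. \textbf{20} (1973), 103--124.

\bibitem[Bo]{Bo} R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra \textbf{212} (2008), 14--32.

\bibitem[Da]{Da} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Ge]{Ge} V. G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, Ph.D. thesis, University of Toronto, 2018.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

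\bibitem[HIO]{HIO} M. Herschend, O. Iyama and S. Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. \textbf{252} (2014), 292--342.

\bibitem[Ke]{Ke} B. Keller, \emph{Deformed Calabi-Yau completions}, J. Reine Angew. Math. \textbf{654} (2011), 125--180.

\bibitem[Le]{Le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[Liu]{Liu} Liu, \emph{Noetherian Artin--Schelter regular algebras are domains}, preprint (2026), as cited in arXiv:2612.21196.

\bibitem[LPWZ]{LPWZ} D.-M. Lu, J. Palmieri, Q.-S. Wu and J.J. Zhang, \emph{Koszul equivalences in $A_\infty$ settings}, New York J. Math. \textbf{14} (2008), 325--378.

\bibitem[Mi]{Mi} H. Minamoto, \emph{Ampleness of two-sided tilting complexes}, Int. Math. Res. Not. (2012), 67--101.

\bibitem[MM]{MM} H. Minamoto and I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. \textbf{226} (2011), 4061--4095.

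\bibitem[Pa]{Pa} M. Paterson, \emph{Unsolvability in $3\times3$ matrices}, Stud. Appl. Math. \textbf{49} (1970), 105--107.

\bibitem[Pi]{Pi} D. Piontkovski, \emph{Coherent algebras and noncommutative projective lines}, J. Algebra \textbf{319} (2008), 3280--3290.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Amer. Math. Soc., 2005.

\bibitem[Po]{Po} E. Post, \emph{A variant of a recursively unsolvable problem}, Bull. Amer. Math. Soc. \textbf{52} (1946), 264--268.

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J.J. Zhang, \emph{Skew Calabi-Yau algebras and homological identities}, Adv. Math. \textbf{264} (2014), 308--354. Numbering follows the preprint of February 2013.

\bibitem[Ro]{Ro} D. Rogalski, \emph{Artin-Schelter regular algebras}, in Recent advances in noncommutative algebra and geometry, Contemp. Math. \textbf{801}, Amer. Math. Soc., 2024.

\bibitem[Sc]{Sc} G.P. Scott, \emph{Finitely generated $3$-manifold groups are finitely presented}, J. London Math. Soc. \textbf{6} (1973), 437--440.

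\bibitem[Sh]{Sh} J. Shearer, \emph{A graded algebra with a non-rational Hilbert series}, J. Algebra \textbf{62} (1980), 228--231.

\bibitem[SZ]{SZ} J.T. Stafford and J.J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem[Zh]{Zh} J.J. Zhang, \emph{Non-noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}
\end{document}
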